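\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ex}{Ex}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hh}{\mathsf{h}}
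\newcommand{\nn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{center}
{\LARGE\bfseries Global regularity and strict separation for a non-viscous non-local tumour growth model with chemotaxis\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study the non-local Cahn--Hilliard tumour growth model with degenerate mobility, singular potential, chemotaxis and active transport, without any relaxation term. It is a quasilinear cross-diffusion system with a full diffusion matrix. For non-local models of this type, global strong solutions were known only after adding a viscosity or removing the chemotaxis. For the Giacomin--Lebowitz free energy, we prove global regularity, strict separation from the pure phases and uniqueness among all weak solutions. The result holds in every space dimension, for separated data of any size, and in the whole range of chemotactic sensitivities in which the system is uniformly parabolic. Energies with an additional local quadratic term are covered under an explicit inequality on the coefficients, or for weak chemotaxis. The proof rests on a hidden maximum principle for the two Riemann invariants of the diffusion matrix. As an application, we obtain optimal therapies and first-order optimality conditions under box constraints alone.
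\end{abstract}

\section{Introduction}

In the phase-field model of Hawkins-Daarud, van der Zee and Oden \cite{HZO}, tumour cells move towards a nutrient (chemotaxis) and the nutrient is drawn towards the tumour (active transport). When cell adhesion is described by a non-local energy, these two effects have the same differential order as diffusion. It is then unclear whether solutions stay regular, or even bounded. We address this question for the system
\begin{alignat}{2}
&\partial_t\phi=\dv(m(\phi)\nabla\mu)+P(\phi)(\sigma+\chi(1-\phi)-\mu)-\hh(\phi)u\qquad&&\text{in }Q_T,\label{eq:phi}\\
&\mu=F'(\phi)+b\phi-J\ast\phi-\chi\sigma&&\text{in }Q_T,\label{eq:mu}\\
&\partial_t\sigma=n\Delta(\sigma-\chi\phi)-P(\phi)(\sigma+\chi(1-\phi)-\mu)+v\qquad&&\text{in }Q_T,\label{eq:sigma}\\
&m(\phi)\partial_\nn\mu=\partial_\nn(\sigma-\chi\phi)=0&&\text{on }\partial\Omega\times(0,T),\label{bc}\\
&\phi(0)=\phi_0,\quad\sigma(0)=\sigma_0&&\text{in }\Omega,\label{ic}
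\end{alignat}
where $\Omega\subset\R^N$ is a bounded domain with outer normal $\nn$, $Q_T=\Omega\times(0,T)$ and $(J\ast\phi)(x)=\int_\Omega J(x-y)\phi(y)\,\mathrm{d}y$.

The phase variable $\phi$ equals $1$ in the tumour and $-1$ in the healthy tissue, $\mu$ is its chemical potential and $\sigma$ is the nutrient. The constants $n>0$ and $\chi\ge0$ are the nutrient mobility and the chemotactic sensitivity. The function $P$ describes proliferation, and the sources $-\hh(\phi)u$ and $v$ model radiotherapy and chemotherapy. The mobility $m$ and the convex entropy $F$ satisfy $mF''=\theta$ for a constant $\theta>0$. The main example is the setting of Giacomin and Lebowitz \cite{GL}, used for tumour growth in \cite{FLS}:
\begin{equation}\label{proto}
m(s)=1-s^2,\qquad F(s)=\frac\theta2\big[(1+s)\log(1+s)+(1-s)\log(1-s)\big],\qquad b\equiv0 .
\end{equation}
The coefficient $b=b(x)$ allows us to include also the energy of \cite{FLR,F1}, for which $b=J\ast1-\theta_0$ with a constant $\theta_0$.

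For the non-local Cahn--Hilliard equation alone, regularity and strict separation from $\pm1$ are well understood: see \cite{LP,FGG} for degenerate mobility and \cite{Po,Gi} for constant mobility. Much less is known for the coupled system. Frigeri, Lam and Rocca \cite{FLR} constructed weak solutions with degenerate mobility when $F''+b\ge c_0>\chi^2$, but proved their uniqueness only for $\chi=0$. Frigeri, Lam and Signori \cite{FLS} obtained strong solutions, again for $\chi=0$. With constant mobility, Scarpa and Signori \cite{SS} treated $\chi>0$ by adding two relaxation terms. Fornoni \cite{F1}, whose paper is our starting point, needed only a viscosity $\tau\partial_t\phi$ in the chemical potential. Without viscosity, and for a regular potential, he then obtained maximal regularity locally in time for $\chi>0$, but globally only for $\chi=0$ \cite{F2}.

The obstruction is that for $\chi>0$ the diffusion matrix is not triangular. General parabolic systems can develop singularities when $N\ge3$ \cite{SJ}, and the available theory gives only partial regularity \cite{GS}, even in the presence of an entropy \cite{BRZ}.

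Our main result shows that no singularity occurs here. In the case \eqref{proto} it reads as follows.
\begin{quote}
\emph{Let $N\ge2$, $n>0$ and $\chi^2<\theta$. For all sufficiently regular initial data with $\max|\phi_0|<1$ and all bounded therapies $u\ge0$ and $v$, the weak solution is unique, is regular on $[0,T]$ and stays at a positive distance from the pure phases.}
\end{quote}
The threshold is sharp, in the sense that for $\chi^2>\theta$ the diffusion matrix has a negative eigenvalue near $\phi=0$. For general $b$, the same conclusion holds if $(n-\theta)b\le n\chi^2$ (Theorems \ref{thm:main} and \ref{thm:strong}), or if $\chi$ is below a constant independent of the data (Theorem \ref{thm:small}). The remaining values of $\chi$ for general $b$, and the non-viscous system with constant mobility, are not covered; see Remark \ref{rmk:limits}.

The proof uses the two Riemann invariants $z_\pm=K_\pm(\phi)-\sigma$, whose gradients are left eigenvectors of the diffusion matrix. In the case \eqref{proto} with $\theta=n=1$, they are $z_\pm=\pm\arcsin\phi-\sigma$. Each solves a scalar parabolic equation with a source of size $|\nabla\phi|^2$ which changes sign, so neither obeys a maximum principle. The key observation is that both sources change sign exactly where $z_+=z_-$: \emph{the larger invariant is always a subsolution, and the smaller one is always a supersolution}. This gives De Giorgi inequalities for the pair, and hence a global bound. It also forces the solution to be close to a constant, at some controlled scale, around every point. H\"older continuity then follows from the decay of the excess.

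Several ingredients are classical. The link between left eigenvectors, convexity and invariant regions is due to Chueh, Conley and Smoller \cite{CCS}; for cross-diffusion systems see \cite{Re,Ku}. Scalar subsolutions were used to prove everywhere regularity for other special systems by Caffarelli \cite{Ca}, Wiegner \cite{Wi} and Trokhimtchouk \cite{Tr}. Our intermediate value argument adapts those of \cite{CV,Gu} to a pair of functions, and the excess decay is in the spirit of \cite{GS}.

Finally, we apply these results to the optimal therapy problem of \cite{F1}. There the radiotherapy had to be bounded in $H^1(0,T;L^2(\Omega))$, and in \cite{F2} this constraint was removed for $\chi=0$. For \eqref{eq:phi}--\eqref{ic} we can keep the chemotaxis and impose only box constraints.

Section \ref{sec:prelim} contains the hypotheses, local existence and weak-strong uniqueness. The global theory is in Section \ref{sec:strong}, and the control problem in Section \ref{sec:control}.

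\section{Preliminaries and local well-posedness}\label{sec:prelim}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain with smooth boundary. We fix $T>0$ and $p>N+2$, and set $Q_t=\Omega\times(0,t)$, $H=L^2(\Omega)$, $V=H^1(\Omega)$ and $W^{-1,p}=(W^{1,p'}(\Omega))^*$. We use the same symbols for spaces of $\R^2$-valued functions. Let
\[
\X_t=W^{1,p}(0,t;W^{-1,p})\cap L^p(0,t;W^{1,p}(\Omega)),\qquad \Y_t=L^p(0,t;W^{-1,p}).
\]
The trace space of $\X_t$ is $W^{1-2/p,p}(\Omega)$, and (see \cite{Am1,Am2})
\begin{equation}\label{emb}
\X_t\hookrightarrow\mathcal C^0([0,t];W^{1-2/p,p}(\Omega))\cap\mathcal C^{\alpha,\alpha/2}(\overline{Q_t})\qquad\text{for }0<\alpha<1-\tfrac{N+2}p .
\end{equation}
We put $q=2(N+2)/N$ and recall two standard tools.
\begin{itemize}
\item \emph{Parabolic Sobolev inequality} \cite[Chapter II]{LSU}. For $0<t_2-t_1\le T$,
\begin{equation}\label{sob}
\norm{w}^2_{L^q(\Omega\times(t_1,t_2))}\le C\Big(\sup_{(t_1,t_2)}\norm{w}_H^2+\int_{t_1}^{t_2}\norm{\nabla w}^2_H\Big).
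\end{equation}
\item \emph{Stampacchia's lemma} \cite[Chapter II, Lemma B.1]{KS}. Let $f\ge0$ be non-increasing on $[0,\infty)$, with $f(h')\le C(h'-h)^{-q}f(h)^{1+\epsilon}$ for all $h'>h\ge0$ and some $\epsilon>0$. Then $f(h)=0$ for $h=C'f(0)^{\epsilon/q}$, where $C'=C'(C,q,\epsilon)$.
\end{itemize}

Our standing hypotheses are the following.
\begin{enumerate}[label=\textbf{A\arabic*.},ref=\textbf{A\arabic*}]
\item\label{A1} $\theta,n>0$ and $\chi\ge0$.
\item\label{A2} $m\in\mathcal C^1([-1,1])$ is positive in $(-1,1)$ and $m(\pm1)=0$. There is $s_*\in(-1,1)$ such that $(s-s_*)m'(s)\le0$ for all $s$; we write $m_*=m(s_*)$. Moreover, $F''=\theta/m$ in $(-1,1)$.
\item\label{A3} $J\in W^{1,1}_{\rm loc}(\R^N)$ and $b\in W^{2,p}(\Omega)$.
\item\label{A4} There is $c_0>\chi^2$ such that $F''(s)+b(x)\ge c_0$ for all $s\in(-1,1)$ and $x\in\overline\Omega$.
\item\label{A5} $P,\hh\in\mathcal C^1([-1,1])$ are non-negative, $P\le Cm$ in $[-1,1]$ and $\hh\le Cm$ in $[-1,s_*]$.
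\item\label{A6} $u,v\in L^\infty(Q_T)$ and $u\ge0$.
\item\label{A7} $\phi_0,\sigma_0\in W^{1-2/p,p}(\Omega)$ and $\max_{\overline\Omega}|\phi_0|<1$.
\end{enumerate}

\begin{remark}
Hypothesis \ref{A4} is the one used in \cite{FLR,F1,F2}. As in \cite{FLR,FLS}, the proliferation vanishes at the pure phases. For \eqref{proto}, the bounds in \ref{A5} just say that $P(\pm1)=\hh(-1)=0$, so the radiotherapy may act on the pure tumour phase. The sign of $u$ and the separation of $\phi_0$ are also required for the control problem in \cite{F1}.
\end{remark}

We write $c,C$ for positive constants depending on $\Omega$, $T$, $p$ and the data. They depend on $u$ and $v$ only through an upper bound for their $L^\infty$ norms.

Let $U=(\phi,\sigma)$, $U_0=(\phi_0,\sigma_0)$ and $e_1=(1,0)$. After eliminating $\mu$, the system becomes
\begin{equation}\label{sys}
\partial_tU=\dv\big(\bA(x,\phi)\nabla U+e_1m(\phi)E\big)+S,\qquad
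\bA(x,s)=\begin{pmatrix}\theta+b(x)m(s)&-\chi m(s)\\-n\chi&n\end{pmatrix},
\end{equation}
with no-flux boundary conditions. Here $E=\phi\nabla b-\nabla J\ast\phi$, $S=(S_1,S_2)=(R-\hh(\phi)u,\,v-R)$ and
\[
R=P(\phi)\big((1+\chi)\sigma+\chi(1-\phi)-F'(\phi)-b\phi+J\ast\phi\big).
\]
The divergence is always understood weakly, that is, $\langle\dv f,\zeta\rangle=-\int_\Omega f\cdot\nabla\zeta$.

By \ref{A2} and dominated convergence, $m(s)\int_{s_*}^s1/m\to0$ as $s\to\pm1$. Hence $PF'$ extends continuously to $[-1,1]$. Since also $\sign(s-s_*)F'(s)\ge-|F'(s_*)|$, for $|\phi|\le1$ we have
\begin{equation}\label{sources}
|E|\le C,\qquad|S|\le C(1+|\sigma|),\qquad\sign(\phi-s_*)S_1\le Cm(\phi)(1+|\sigma|).
\end{equation}
The determinant $\det\bA=n(\theta+(b-\chi^2)m)$ is affine in $m$, so \ref{A4} gives $\det\bA\ge n\min\{\theta,m_*(c_0-\chi^2)\}$. In particular, $\theta+bm\ge c$. The eigenvalues of $\bA$ are
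\begin{equation}\label{eig}
\lambda_\pm=\tfrac12(\theta+bm+n\pm D),\qquad D=\sqrt{(\theta+bm-n)^2+4n\chi^2m},
\end{equation}
and they satisfy $c\le\lambda_\pm\le C$.

\begin{definition}
A \emph{weak solution} on $[0,t]$ is a function $U\in H^1(0,t;V^*)\cap L^2(0,t;V)$ with $|\phi|\le1$ and $U(0)=U_0$, which satisfies \eqref{sys} in $L^2(0,t;V^*)$. It is \emph{regular} if $U\in\X_t$ and $\max_{\overline{Q_t}}|\phi|<1$.
\end{definition}

This notion of weak solution is the one of \cite{FLR}. The matrix $\bA$ need not be positive definite, but it becomes so in a metric which does not depend on the solution.

\begin{lemma}\label{lem:sym}
Let $\kappa=b-\chi^2+2\theta/m_*$, and let $\bS(x)$ be the symmetric matrix of the quadratic form $\kappa(x)\xi_1^2+(\xi_2-\chi\xi_1)^2+\frac\theta n\xi_2^2$. Then $\bS\in\mathcal C^1(\overline\Omega)$ is positive definite, and
\[
\bS(x)\xi\cdot\bA(x,s)\xi\ge c|\xi|^2\qquad\text{for all }x\in\overline\Omega,\ s\in[-1,1],\ \xi\in\R^2 .
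\]
\end{lemma}

\begin{proof}
Hypothesis \ref{A4} at $s=s_*$ gives $\kappa-\theta/m_*\ge c_0-\chi^2>0$. With $\nu=\xi_2-\chi\xi_1$, expanding both sides shows that
\[
\bS\xi\cdot\bA\xi=m\Big(\chi\nu-\Big(\kappa-\frac\theta{m_*}\Big)\xi_1\Big)^2+\Big(\kappa\theta-\frac{m\theta^2}{m_*^2}\Big)\xi_1^2+(n+\theta)\nu^2 .
\]
As $0\le m\le m_*$, this is at least $\theta(c_0-\chi^2)\xi_1^2+(n+\theta)\nu^2$.
\end{proof}

\begin{lemma}\label{lem:lin}
Let $\phi\in\mathcal C^0(\overline{Q_t};[-1,1])$. Then $W\mapsto(\partial_tW-\dv(\bA(x,\phi)\nabla W),W(0))$ is an isomorphism from $\X_t$ onto $\Y_t\times W^{1-2/p,p}(\Omega)$. Its inverse is uniformly bounded when $\phi$ varies in a compact subset of $\mathcal C^0(\overline{Q_t};[-1,1])$.
\end{lemma}

\begin{proof}
We use the following case of the $L^p$ theory in \cite{DZ}. Consider a second-order parabolic system in divergence form on a smooth bounded domain, with uniformly continuous, uniformly positive definite leading coefficients and bounded lower-order coefficients. Then its conormal problem with zero initial datum has a unique solution in $\X_t$ for each right-hand side in $\Y_t$.

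By Lemma \ref{lem:sym}, this applies to the system for $\bS^{1/2}W$, whose leading matrix is $\bS^{1/2}\bA\bS^{-1/2}$. A non-zero initial datum is removed by subtracting an extension in $\X_t$. The last assertion follows from the continuity of inversion.
\end{proof}

\begin{proposition}\label{prop:local}
Under \ref{A1}--\ref{A7}, there exist $t_0\ge c$ and a regular solution on $[0,t_0]$ with $\norm U_{\X_{t_0}}\le C$.
\end{proposition}

\begin{proof}
Let $\bA_0=\bA(x,\phi_0)$, and let $U^*\in\X_T$ solve $\partial_tU^*=\dv(\bA_0\nabla U^*)$ with $U^*(0)=U_0$. Consider the set of $W\in\X_t$ with $W(0)=U_0$ and $\norm{W-U^*}_{\X_t}\le1$. For functions vanishing at time $0$, the constants in \eqref{emb} and in Lemma \ref{lem:lin} for $\bA_0$ do not depend on $t\le T$. Thus any $W,W'$ in this set satisfy
\[
\norm{W-U_0}_{L^\infty(Q_t)}\le Ct^{\alpha/2},\qquad\norm{W-W'}_{L^\infty(Q_t)}\le Ct^{\alpha/2}\norm{W-W'}_{\X_t}.
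\]
In particular, $W_1$ is uniformly separated from $\pm1$ for small $t$. We map $W$ to the solution of
\[
\partial_tU-\dv(\bA_0\nabla U)=\dv\big((\bA(x,W_1)-\bA_0)\nabla W+e_1m(W_1)E[W]\big)+S[W],\qquad U(0)=U_0 .
\]
In $\Y_t$, the right-hand side has norm at most $C(t^{\alpha/2}+t^{1/p})$ and Lipschitz constant at most $Ct^{\alpha/2}$. For small $t$ the contraction principle applies.
\end{proof}

\begin{proposition}\label{prop:unique}
Assume \ref{A1}--\ref{A7}. If there is a regular solution $\bar U$ on $[0,t]$, then every weak solution $U$ on $[0,t]$ with the same data equals $\bar U$.
\end{proposition}

\begin{proof}
Let $W=U-\bar U$. The function $PF'$ is bounded on $[-1,1]$ and locally Lipschitz in $(-1,1)$, and $\bar\phi$ is separated. Therefore $|(PF')(\phi)-(PF')(\bar\phi)|\le C|W_1|$, where constants now depend on $\bar U$. As $\bar\sigma$ is bounded, $|S-\bar S|\le C(|W|+|J\ast W_1|)$. The difference of the fluxes is $\bA(x,\phi)\nabla W$ plus a term bounded by $C|W|(1+|\nabla\bar U|)+C|\nabla J\ast W_1|$. Testing with $\bS W$ and using Lemma \ref{lem:sym}, we get
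\[
\ddt\int_\Omega\bS W\cdot W+c\norm W_V^2\le C\norm W_H^2+C\int_\Omega|W|^2|\nabla\bar U|^2 .
\]
By the H\"older, Gagliardo--Nirenberg and Young inequalities, the last term is at most
\[
C\norm{\nabla\bar U}_{L^p(\Omega)}^2\norm W_H^{2-2N/p}\norm W_V^{2N/p}\le\frac c2\norm W^2_V+C\norm{\nabla\bar U}_{L^p(\Omega)}^{2p/(p-N)}\norm W^2_H .
\]
Since $2p/(p-N)<p$, Gronwall's lemma gives $W=0$.
\end{proof}

\section{Strong well-posedness}\label{sec:strong}

We introduce two further hypotheses. The first is structural, while the second is needed only for second derivatives.
\begin{enumerate}[label=\textbf{B\arabic*.},ref=\textbf{B\arabic*}]
\item\label{B1} $\chi>0$ and $(n-\theta)b(x)\le n\chi^2$ for all $x\in\overline\Omega$.
\item\label{B2} For every $p\in(N+2,\infty)$, we have $b,\phi_0,\sigma_0\in W^{2,p}(\Omega)$ and $\norm{\nabla(\nabla J\ast f)}_{L^p(\Omega)}\le C_p\norm f_{L^p(\Omega)}$ for all $f\in L^p(\Omega)$. The initial data satisfy \eqref{bc}.
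\end{enumerate}

\begin{remark}
The inequality in \ref{B1} is automatic if $b\equiv0$ or $n=\theta$. It also holds if $n\le\theta$ and $b\ge0$, or if $n\ge\theta$ and $b\le\chi^2$. The bound on $J$ in \ref{B2} holds for $J\in W^{2,1}_{\rm loc}(\R^N)$ and for the admissible kernels of \cite[Lemma 2]{BRB}, which include those of Newton and Bessel type.
\end{remark}

\begin{theorem}\label{thm:main}
Assume \ref{A1}--\ref{A7} and \ref{B1}. Then \eqref{eq:phi}--\eqref{ic} has exactly one weak solution on $[0,T]$, and this solution is regular. Moreover,
\begin{equation}\label{mainest}
\norm{(\phi,\sigma)}_{\X_T}\le C,\qquad\max_{\overline{Q_T}}|\phi|\le1-c,
\end{equation}
where $c,C>0$ depend on $u,v$ only through a bound for their $L^\infty$ norms.
\end{theorem}

\begin{theorem}\label{thm:strong}
If in addition \ref{B2} holds, then
\[
\phi,\sigma\in W^{1,p}(0,T;L^p(\Omega))\cap L^p(0,T;W^{2,p}(\Omega))\qquad\text{for every }p<\infty .
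\]
In particular, $\nabla\phi$ and $\nabla\sigma$ are H\"older continuous in $\overline{Q_T}$, and \eqref{eq:phi}--\eqref{eq:sigma} hold almost everywhere.
\end{theorem}

\begin{theorem}\label{thm:small}
There is $\chi_0>0$, depending only on $\Omega,\theta,n,m,b$ and $c_0$, such that Theorems \ref{thm:main} and \ref{thm:strong} remain true with \ref{B1} replaced by $0\le\chi\le\chi_0$.
\end{theorem}

In Subsections \ref{ss:riemann}--\ref{ss:sep} we assume \ref{A1}--\ref{A7} and \ref{B1}. We denote by $U$ a regular solution on $[0,T']$, with $T'\le T$. No constant will depend on $T'$ or on the distance of $\phi$ from $\pm1$ at positive times.

\subsection{Riemann invariants}\label{ss:riemann}

We regard $\bA$, $D$ and $\lambda_\pm$ as functions of $s\in(-1,1)$ and of a parameter $\beta\in b(\overline\Omega)$, which replaces $b(x)$. The row vector $(k,-1)$ is a left eigenvector of $\bA$ exactly when
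\[
\Pi(k):=\chi mk^2-(\theta+\beta m-n)k-n\chi=0 .
\]
The two roots satisfy
\begin{equation}\label{left}
k_\pm=\frac{\theta+\beta m-n\pm D}{2\chi m},\qquad(k_\pm,-1)\bA=\lambda_\pm(k_\pm,-1),\qquad\lambda_\pm=n+\chi mk_\pm .
\end{equation}

\begin{lemma}\label{lem:k}
For all $\beta\in b(\overline\Omega)$ and $s\in(-1,1)$:
\begin{enumerate}[\rm(i)]
\item $k_-<0<k_+$ and $k_+-k_-\ge c_1:=2\sqrt{n/m_*}$;
\item $\pm(s-s_*)\,\partial_sk_\pm\ge0$;
\item $m|k_\pm|+m^2|\partial_sk_\pm|+|\partial_\beta k_\pm|+|\partial^2_\beta k_\pm|\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $k_+k_-=-n/m$, $k_+-k_-=D/(\chi m)$ and $D\ge2\chi\sqrt{nm}$, which gives (i). By \ref{B1},
\[
\Pi(\beta/\chi)=\frac{(n-\theta)\beta-n\chi^2}{\chi}\le0,\qquad\text{so that}\qquad\chi k_-\le\beta\le\chi k_+ .
\]
Differentiating $\Pi(k_\pm)=0$ and using $\Pi'(k_\pm)=\pm D$, we find
\[
\partial_sk_\pm=\mp m'\,\frac{k_\pm(\chi k_\pm-\beta)}{D}.
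\]
Both numerators $k_\pm(\chi k_\pm-\beta)$ are non-negative, so (ii) follows from \ref{A2}.

Next, $m|k_\pm|\le C$ by \eqref{left}. Since $|\chi k_\pm-\beta|\le\chi(k_+-k_-)=D/m$, we also get $m^2|\partial_sk_\pm|\le|m'|\,m|k_\pm|\le C$. Finally, $|\partial_\beta D|\le m$ and $0\le\partial_\beta^2D\le m^2/D\le Cm^{3/2}$. With \eqref{left}, this completes (iii).
\end{proof}

We define the Riemann invariants and their envelopes by
\[
K_\pm(\beta,s)=\int_{s_*}^sk_\pm(\beta,s')\,\mathrm{d}s',\qquad z_\pm=K_\pm(b,\phi)-\sigma,\qquad\psi_\iota=\max\{\iota z_+,\iota z_-\},\quad\iota\in\{1,-1\}.
\]
By Lemma \ref{lem:k}(i), $K_+$ and $K_-$ have opposite signs, and
\begin{equation}\label{zprop}
\sign(z_+-z_-)=\sign(\phi-s_*),\qquad c_1|\phi-s_*|\le|z_+-z_-|,\qquad|\sigma|\le\max\{\psi_1,\psi_{-1}\}.
\end{equation}
Moreover, the values at any two points $(x,t)$ and $(x',t')$ satisfy
\begin{equation}\label{inverse}
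|U-U'|\le C\big(|z_+-z_+'|+|z_--z_-'|+|x-x'|\big).
\end{equation}
Indeed, $\partial_\beta K_\pm$ is bounded, so the right-hand side controls $|\int_{\phi'}^\phi(k_+-k_-)(b(x),s)\,\mathrm{d}s|$. This integral dominates both $c_1|\phi-\phi'|$ and $|K_+(b(x),\phi)-K_+(b(x),\phi')|$.

The next lemma is the central estimate. It is essential that the two invariants are truncated at the same level.

\begin{lemma}\label{lem:energy}
There exist $\delta\in(0,1]$ and $c,C_0>0$ with the following property. Let $\iota\in\{1,-1\}$, let $\eta\ge0$ be Lipschitz on $\overline\Omega\times[t_1,t_2]\subset\overline{Q_{T'}}$, and let $l$ be an affine function of time. Suppose that $\psi_\iota\le l+\delta$ wherever $\eta>0$. Then $w=(w_+,w_-)$, with $w_\pm=(\iota z_\pm-l)^+$, satisfies a.e.\ in $(t_1,t_2)$
\begin{equation}\label{energy}
\begin{split}
\ddt\int_\Omega\eta^2|w|^2+c\int_\Omega\eta^2|\nabla w|^2&\le C_0\int_\Omega(|\nabla\eta|^2+\eta|\partial_t\eta|)|w|^2+C_0\int_{\{\psi_\iota>l\}}\eta^2\\
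&\quad+2\int_\Omega\eta^2(w_++w_-)\big(C_0(1+|\sigma|)-l'\big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We take $\delta\le\min\{1,c_1(1-|s_*|)/2\}$; the constants $C$ below do not depend on $\delta$. Fix one of the two signs and write $k=k_\pm(b,\phi)$. Let
\[
j=(\theta+bm)\nabla\phi-\chi m\nabla\sigma+mE,\qquad Y=k\nabla\phi-\nabla\sigma=\nabla z_\pm-\partial_\beta K_\pm\nabla b .
\]
Then $|\iota Y-\nabla w_\pm|\le C$ on $\{w_\pm>0\}$. From \eqref{left} and $\lambda_++\lambda_-=\theta+bm+n$ we obtain
\begin{equation}\label{fluxes}
kj-n\nabla(\sigma-\chi\phi)=\lambda_\pm Y+kmE,\qquad j=\lambda_\mp\nabla\phi+m(\chi Y+E).
\end{equation}

Put $\zeta=\eta^2w_\pm$ and test \eqref{sys} with $\iota\zeta\,(k,-1)$. This vector is the gradient of $\frac12\eta^2w_\pm^2$ with respect to $U$. It is a Lipschitz function of $(x,t,U)$ near the range of the regular solution $U$, so the chain rule is justified by mollification in time. Thus $\int_\Omega\eta^2w_\pm^2$ is absolutely continuous and
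\[
\frac12\ddt\int_\Omega\eta^2w_\pm^2=\int_\Omega\eta\,\partial_t\eta\,w_\pm^2-l'\int_\Omega\zeta+I_1+I_2+I_3,
\]
where
\begin{gather*}
I_1=-\iota\int_\Omega(\lambda_\pm Y+kmE)\cdot\nabla\zeta,\qquad I_2=-\iota\int_\Omega\zeta\,\partial_\beta k\,\nabla b\cdot j,\\
I_3=\iota\int_\Omega\zeta\,\big(kS_1-S_2-\partial_sk\,\nabla\phi\cdot j\big).
\end{gather*}
Since $kmE$ is bounded,
\[
I_1\le-c\int_\Omega\eta^2|\nabla w_\pm|^2+C\int_\Omega|\nabla\eta|^2w_\pm^2+C\int_\Omega|\nabla\zeta| .
\]

For $I_2$, let $G(\beta,s)=\int_{s_*}^s\lambda_\mp\partial_\beta k_\pm\,\mathrm{d}s'$. Both $G$ and $\partial_\beta G$ are bounded, by Lemma \ref{lem:k}(iii). As $\lambda_\mp\partial_\beta k\,\nabla\phi=\nabla[G(b,\phi)]-\partial_\beta G\,\nabla b$, integration by parts gives
\[
\int_\Omega\zeta\lambda_\mp\partial_\beta k\,\nabla b\cdot\nabla\phi=\int_{\partial\Omega}\zeta G\,\partial_\nn b-\int_\Omega\big(G\,\nabla\zeta\cdot\nabla b+\zeta G\,\Delta b+\zeta\,\partial_\beta G\,|\nabla b|^2\big).
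\]
Now $\Delta b\in L^N(\Omega)$, and $W^{1,1}(\Omega)$ maps continuously into $L^1(\partial\Omega)$ and $L^{N/(N-1)}(\Omega)$. Together with \eqref{fluxes}, this yields
\[
I_2\le C\norm\zeta_{W^{1,1}(\Omega)}+C\int_\Omega\zeta|\nabla w_\pm| .
\]

For $I_3$, we distinguish two cases at the points where $\zeta>0$.

\emph{Case 1: $\iota z_\pm>\iota z_\mp$.} By \eqref{zprop}, $\pm\iota(\phi-s_*)>0$. Lemma \ref{lem:k} then shows that $\iota\partial_sk\ge0$ and that $\iota k$ has the sign of $\phi-s_*$. Completing the square in \eqref{fluxes} and using \eqref{sources}, we get
\[
-\iota\partial_sk\,\nabla\phi\cdot j\le\frac{m^2|\partial_sk|}{4\lambda_\mp}|\chi Y+E|^2\le C(1+|\nabla w_\pm|^2),\qquad\iota kS_1\le Cm|k|(1+|\sigma|)\le C(1+|\sigma|).
\]

\emph{Case 2: $\iota z_\pm\le\iota z_\mp$.} Now both $\iota z_+$ and $\iota z_-$ lie in $(l,l+\delta]$. By \eqref{zprop}, $|\phi-s_*|\le(1-|s_*|)/2$, so $k$ and $\partial_sk$ are bounded. Both $w_+$ and $w_-$ are positive, and therefore
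\[
\iota\nabla(w_+-w_-)=(k_+-k_-)\nabla\phi+\partial_\beta(K_+-K_-)\nabla b .
\]
It follows that $|\nabla\phi|+|j|\le C(1+|\nabla w|)$.

Since $\zeta\le\delta\eta^2$, the two cases give
\[
I_3\le C\delta\int_\Omega\eta^2|\nabla w|^2+C\int_\Omega\zeta(1+|\sigma|).
\]
Finally, $w_\pm\le1$ where $\eta>0$. Hence, for every $\eps>0$,
\[
\norm\zeta_{W^{1,1}(\Omega)}+\int_\Omega\zeta|\nabla w_\pm|\le\eps\int_\Omega\eta^2|\nabla w_\pm|^2+C\int_\Omega|\nabla\eta|^2w_\pm^2+C_\eps\int_{\{\psi_\iota>l\}}\eta^2 .
\]
We add the inequalities for the two signs and choose $\eps$ and $\delta$ small. This proves \eqref{energy}.
\end{proof}

\subsection{Global boundedness}

\begin{proposition}\label{prop:bound}
There is a constant $M$ such that $|z_\pm|\le M$ and $|\sigma|\le M$ in $\overline{Q_{T'}}$.
\end{proposition}

\begin{proof}
Let $M(t)$ be the maximum of $\max\{\psi_1,\psi_{-1}\}=\max\{|z_+|,|z_-|\}$ over $\overline\Omega\times[0,t]$. This function is continuous and non-decreasing, and $M(0)\le C$ by \ref{A7}. Suppose that $M(t_2)=M(t_1)+\delta$, and put $\tau=t_2-t_1$ and $L=C_0(2+M(t_1))$.

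For $h\ge0$ we apply Lemma \ref{lem:energy} with $\eta=1$ and $l(t)=M(t_1)+h+L(t-t_1)$. Then $w(t_1)=0$, and the last term of \eqref{energy} is non-positive by \eqref{zprop}. Let $f(h)$ be the measure of $\{\psi_\iota>l\}$ in $\Omega\times(t_1,t_2)$. From \eqref{energy} and \eqref{sob}, we obtain $\norm w_{L^q}^2\le Cf(h)$, whence
\[
f(h')\le C(h'-h)^{-q}f(h)^{1+2/N}\qquad\text{for }h'>h .
\]
As $f(0)\le|\Omega|\tau$, Stampacchia's lemma gives $f(h)=0$ for $h=C\tau^{1/(N+2)}$. This holds for both values of $\iota$, so $\delta\le L\tau+C\tau^{1/(N+2)}$. Consequently $\tau\ge c/(2+M(t_1))$.

If $M(T')\ge M(0)+i_0\delta$, it follows that $\sum_{i<i_0}c/(2+M(0)+i\delta)\le T$. The series diverges, so $i_0\le C$. The bound on $\sigma$ follows from \eqref{zprop}.
\end{proof}

\subsection{H\"older continuity}\label{ss:holder}

We first remove the boundary by reflection. Choose a small $R_0\in(0,1]$ and finitely many maps $\Xi:B_{2R_0}\subset\R^N\to\overline\Omega$ such that the sets $\Xi(B_{R_0})$ form a relatively open cover of $\overline\Omega$. Each map is either a translation or has the form
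\[
\Xi(y',y_N)=X(y')-|y_N|\,\nn(X(y')),
\]
where $X$ is a local parametrisation of $\partial\Omega$. The metric $g=(\nabla\Xi)^{\top}\nabla\Xi$ satisfies $g_{iN}=\delta_{iN}$ and is even in $y_N$. It is therefore Lipschitz and positive definite on the whole ball.

Let $\rho=\sqrt{\det g}$. We keep the same names for functions composed with $\Xi$. A Lipschitz function with compact support in $B_{2R_0}$ induces, from each half ball, a Lipschitz function on $\overline\Omega$. Adding the two contributions, we obtain
\begin{equation}\label{local}
\rho\,\partial_tU=\dv(\rho g^{-1}\bA\nabla U+f_1)+f_0\quad\text{in }B_{2R_0}\times(0,T'),\qquad|f_0|+|f_1|\le\Gamma,
\end{equation}
where $\Gamma=C(1+M)\ge1$. Here $g^{-1}$ acts on the space index and $\bA$ on the components. In the same way, for constant $l$ and $\psi=\psi_\iota\le l+\delta$ on $\{\eta>0\}$, inequality \eqref{energy} gives
\begin{equation}\label{DG}
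\ddt\int\rho\eta^2|w|^2+c\int\eta^2|\nabla w|^2\le C\int(|\nabla\eta|^2+\eta|\partial_t\eta|)|w|^2+C\int_{\{\psi>l\}}\eta^2 .
\end{equation}
We work in cylinders $\cQ_r=B_r(\bar y)\times(\bar t-r^2,\bar t\,]$, with $\bar y\in B_{R_0}$, $r\le R_0$ and $r^2\le\bar t\le T'$. Cylinders in the same statement have the same vertex $(\bar y,\bar t)$.

\begin{lemma}\label{lem:growth}
For every $\gamma\in(0,\delta)$ there are $\vartheta,\omega\in(0,1)$ with the following property. If $\psi\in\{\psi_1,\psi_{-1}\}$, $\Lambda\in\R$, $r\le\omega$ and
\[
\psi\le\Lambda\ \text{ in }\cQ_{2r},\qquad|\{\psi\le\Lambda-\gamma\}\cap\cQ_r|\ge\gamma|\cQ_r|,
\]
then $\psi\le\Lambda-\omega$ in $\cQ_{\vartheta r}$.
\end{lemma}

\begin{proof}
We rescale $\cQ_{2r}$ to $\cQ_2=B_2\times(-4,0]$, so that the last term of \eqref{DG} gains a factor $r^2$. Set $\vartheta=\sqrt\gamma/4$, $a_j=2^{-j}\gamma$ and $l_j=\Lambda-a_j$ for $j\ge0$. Inequality \eqref{DG} is available at all levels above $l_0$. In this proof, constants may depend on $\gamma$ but not on $j$.

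\emph{Step 1. There is $\nu>0$ such that, if $r\le a_j$ and $|\{\psi>l_j\}\cap\cQ_{2\vartheta}|\le\nu$, then $\psi\le l_{j+1}$ in $\cQ_\vartheta$.}

Let $Y_i$ be the measure of $\{\psi>l_{j+1}-2^{-i}a_{j+1}\}\cap\cQ_{\vartheta(1+2^{-i})}$. We use \eqref{DG} with a cut-off between two consecutive cylinders, and then the parabolic Sobolev inequality. Since $(\psi-l)^+\le|w|\le\sqrt2(\psi-l)^+$, we obtain
\[
4^{-i}a_j^2\,Y_{i+1}^{2/q}\le C(4^ia_j^2+r^2)Y_i,\qquad\text{hence}\qquad Y_{i+1}\le(C\,16^iY_i)^{1+2/N}.
\]
Thus $Y_i\to0$ if $Y_0$ is small enough.

\emph{Step 2. If $r\le a_j$ and $|\{\psi>l_{j+1}\}\cap\cQ_{2\vartheta}|>\nu$, then $|\{l_j<\psi<l_{j+1}\}\cap\cQ_2|\ge c$.}

Let $f=(\psi-l_j)^+/a_j\in[0,1]$ and $B=B_{3/2}$. Choose a cut-off $0\le\eta(y)\le1$, supported in $B$ and equal to $1$ on $B_1$. With $w$ taken at level $l_j$, put $e(t)=a_j^{-2}\int\rho\eta^2|w|^2$. Applying \eqref{DG} with this $\eta$, and again with a space-time cut-off, we get
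\begin{equation}\label{ebound}
e'\le C\ \text{ in }(-1,0),\qquad\int_{-1}^0\int_B|\nabla f|^2\le C .
\end{equation}
Call $t\in(-1,0)$ \emph{mixed} if both $\{f(t)>0\}\cap B$ and $\{f(t)<\frac12\}\cap B$ have measure at least $\eps$. Here $\eps\le\frac12\min\{\gamma|B_1|,\nu\}$ is a small constant. If the first set has measure less than $\eps$, then $e(t)\le C\eps$. If the second does, then $e(t)\ge c_2:=\frac18|B_1|\inf\rho$. We fix $\eps$ so that $C\eps\le c_2/2$.

We claim that the mixed times have measure at least $c$. By the hypotheses of the lemma and of this step, the sets
\begin{align*}
T_1&=\big\{t\in(-1,-4\vartheta^2):|\{f(t)=0\}\cap B_1|\ge\gamma|B_1|/2\big\},\\
T_2&=\big\{t\in(-4\vartheta^2,0):|\{f(t)>\tfrac12\}\cap B_1|\ge\nu/2\big\}
\end{align*}
satisfy $|T_1|\ge\gamma/4$ and $|T_2|\ge\nu/(2|B_1|)$. If one of them consists of mixed times, the claim holds. Otherwise there are $t_1\in T_1$ and $t_2\in T_2$ with $e(t_1)\le c_2/2$ and $e(t_2)\ge c_2$. Since $t_1<t_2$ and $e'\le C$, we have $c_2/2<e<c_2$ on a set of measure at least $c_2/(2C)$. All these times are mixed, which proves the claim.

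Let $d(t)=|\{0<f(t)<\frac12\}\cap B|$. At a mixed time, either $d(t)\ge\eps/2$, or both $\{f(t)=0\}$ and $\{f(t)\ge\frac12\}$ have measure at least $\eps/2$ in $B$. In the second case, the $L^1$ Poincar\'e inequality for $\min\{f,\frac12\}$ gives $c\le d(t)^{1/2}\norm{\nabla f(t)}_{L^2(B)}$. In both cases,
\[
d(t)^{1/2}\big(1+\norm{\nabla f(t)}_{L^2(B)}\big)\ge c .
\]
We integrate over the mixed times. The Cauchy--Schwarz inequality and \eqref{ebound} give $\int_{-1}^0d\ge c$, as required.

\emph{Step 3.} The sets $\{l_j<\psi<l_{j+1}\}$ are disjoint. By Step 2, there is $j_0=j_0(\gamma)$ such that, if $r\le a_{j_0}$, the hypothesis of Step 1 holds for some $j\le j_0$. The lemma follows with $\omega=a_{j_0+1}$.
\end{proof}

Let $(U)_r$ be the mean of $U$ over $\cQ_r$, and set
\[
\Ex(r)=\Big(\frac1{|\cQ_r|}\int_{\cQ_r}|U-(U)_r|^2\Big)^{1/2},\qquad\cE(r)=\Ex(r)+\Gamma r^{1/2}.
\]
Testing \eqref{local} with $\eta^2\bS(U-(U)_{2r})$ and using Lemma \ref{lem:sym}, we obtain the Caccioppoli inequality
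\begin{equation}\label{cacc}
\frac{r^2}{|\cQ_r|}\int_{\cQ_r}|\nabla U|^2\le C\big(\Ex(2r)^2+\Gamma^2r^2\big).
\end{equation}

We shall use it through the following compactness argument. Consider regular solutions $U_j$, vertices $(y_j,t_j)$, radii $r_j\to0$ and numbers $a_j>0$ such that $\Ex_j(2r_j)\le Ca_j$ and $\Gamma r_j/a_j\to0$. Put
\begin{equation}\label{blowup}
W_j(y,t)=a_j^{-1}\big(U_j(y_j+r_jy,\,t_j+r_j^2t)-(U_j)_{2r_j}\big).
\end{equation}
By \eqref{cacc} and \eqref{local}, $W_j$ is bounded in $L^2(-1,0;H^1(B_1))\cap H^1(-1,0;H^{-1}(B_1))$. By the Aubin--Lions lemma, a subsequence converges to some $W$ weakly in this space, strongly in $L^2(\cQ_1)$ and almost everywhere. If $a_j$ is bounded, then along a further subsequence the rescaled $\phi_j$ converge a.e. So do the rescaled matrices $\bA$, to some $\bA_\infty$, and
\begin{equation}\label{limit}
\partial_tW=\dv(g_\infty^{-1}\bA_\infty\nabla W)\quad\text{in }\cQ_1,
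\end{equation}
with a constant metric $g_\infty$. If $a_j\to0$, then $\bA_\infty=\bA(x_\infty,s_\infty)$ is constant, with $s_\infty\in[-1,1]$.

\begin{lemma}\label{lem:scale}
For all $\eps>0$ and $R_1\in(0,R_0]$ there is $r_1>0$ such that, for every cylinder $\cQ_{R_1}$, we have $\Ex(r)\le\eps$ for some $r\in[r_1,R_1]$.
\end{lemma}

\begin{proof}
Call $\cQ_r$ \emph{$\gamma$-flat} if $r\le\min\{\gamma,R_1/2\}$ and if, outside a subset of measure at most $2\gamma|\cQ_r|$, each of $\psi_1$ and $\psi_{-1}$ has oscillation at most $\gamma$ in $\cQ_r$.

We first show that there is $\gamma\in(0,\delta)$ such that $\Ex(r)\le\eps$ on every $\gamma$-flat cylinder. If not, there are solutions $U_j$ and $\gamma_j$-flat cylinders with $\gamma_j\to0$ and $\Ex_j(r_j)>\eps$. On each of the sets $\{\phi_j\ge s_*\}$ and $\{\phi_j<s_*\}$, the invariants $z_+$ and $z_-$ coincide with $\psi_1$ and $-\psi_{-1}$ in a fixed order. By \eqref{inverse}, up to a subset of relative measure $2\gamma_j$, the cylinder is thus the union of two sets on each of which $U_j$ oscillates by at most $C\gamma_j$. The limit $W$ of \eqref{blowup} with $a_j=1$ therefore takes at most two values. Since $W(t)\in H^1(B_1)$ for a.e.\ $t$, we have $\nabla W=0$, and then $\partial_tW=0$ by \eqref{limit}. So $W$ is constant and $\Ex_j(r_j)\to0$, a contradiction.

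For this $\gamma$, take $\vartheta$ and $\omega$ from Lemma \ref{lem:growth}. Put $r^{(i)}=(\vartheta/2)^i\min\{\gamma,\omega,R_1/2\}$, and let $\Lambda_\iota^{(i)}$ be the supremum of $\psi_\iota$ over $\cQ_{2r^{(i)}}$. Both sequences $\Lambda^{(i)}_\iota$ are non-increasing and lie in $[-M,M]$. Hence there is $i\le4M/\omega$ such that $\Lambda_\iota^{(i+1)}>\Lambda_\iota^{(i)}-\omega$ for both values of $\iota$. As $2r^{(i+1)}=\vartheta r^{(i)}$, Lemma \ref{lem:growth} forces
\[
|\{\psi_\iota\le\Lambda^{(i)}_\iota-\gamma\}\cap\cQ_{r^{(i)}}|<\gamma|\cQ_{r^{(i)}}|\qquad\text{for }\iota=\pm1 .
\]
Thus $\cQ_{r^{(i)}}$ is $\gamma$-flat, and its radius is bounded from below.
\end{proof}

\begin{lemma}\label{lem:decay}
There are $\eps_0>0$ and $\vartheta_0\in(0,\frac14)$ such that $\cE(r)\le\eps_0$ implies $\cE(\vartheta_0r)\le\frac12\cE(r)$.
\end{lemma}

\begin{proof}
Fix $\vartheta_0\in(0,\frac14)$, and suppose that the implication fails along a sequence of solutions and radii $2r_j$ with $a_j:=\cE_j(2r_j)\to0$. Then $\Gamma r_j/a_j\le r_j^{1/2}\to0$. The limit $W$ of \eqref{blowup} satisfies $\norm W^2_{L^2(\cQ_1)}\le|\cQ_2|$ and solves \eqref{limit} with constant coefficients.

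By Lemma \ref{lem:sym}, the Caccioppoli inequality applies to $W$ and to all its derivatives. So $W$ is Lipschitz in $\cQ_{1/2}$, and its excess on $\cQ_{2\vartheta_0}$ is at most $C_*\vartheta_0$, with $C_*$ independent of $\vartheta_0$ and of the sequence. Strong convergence gives
\[
\tfrac12\le\limsup_{j\to\infty}\cE_j(2\vartheta_0r_j)/a_j\le C_*\vartheta_0+\vartheta_0^{1/2}.
\]
This is impossible if $\vartheta_0$ is small.
\end{proof}

\begin{proposition}\label{prop:holder}
There is $\alpha_0\in(0,1)$ such that $\norm U_{\mathcal C^{\alpha_0,\alpha_0/2}(\overline{Q_{T'}})}\le C$.
\end{proposition}

\begin{proof}
On $[0,t_0]$ the bound follows from Propositions \ref{prop:local} and \ref{prop:unique} and from \eqref{emb}. Choose $R_1\le\min\{R_0,\sqrt{t_0}\}$ with $\Gamma R_1^{1/2}\le\eps_0/2$. At every vertex with $\bar t\ge t_0$, Lemma \ref{lem:scale} gives $r\in[r_1,R_1]$ with $\cE(r)\le\eps_0$. By Lemma \ref{lem:decay}, $\cE(\vartheta_0^ir)\le2^{-i}\eps_0$ for all $i\ge0$. Since $U$ is bounded and $r\ge r_1$, we conclude that $\Ex(r')\le C(r')^{\alpha_0}$ for all $r'\le R_1$, where $\vartheta_0^{\alpha_0}=\frac12$. Campanato's characterisation of H\"older spaces completes the proof.
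\end{proof}

\subsection{Strict separation and global existence}\label{ss:sep}

\begin{lemma}\label{lem:sep}
If $\norm{\nabla\sigma}_{L^p(Q_{T'})}\le C$, then $|\phi|\le1-c$ in $\overline{Q_{T'}}$.
\end{lemma}

\begin{proof}
The flux of $\phi$ is $(\theta+bm)\nabla\phi+mZ$, where $Z=E-\chi\nabla\sigma$ is bounded in $L^p(Q_{T'})$. For $h\ge0$, let
\[
\zeta=(F'(\phi)-l_0-h)^+,\qquad l_0=\max\{F'(s_*),\max F'(\phi_0)\}.
\]
Where $\zeta>0$ we have $\phi>s_*$. There $0\le m^2F'''=-\theta m'\le C$, and $F''S_1\le C$ by \eqref{sources} and Proposition \ref{prop:bound}. We test the first equation with $F''(\phi)\zeta$ and complete the square in the term containing $F'''$. This gives
\[
\ddt\int_\Omega\zeta^2+c\int_\Omega|\nabla\zeta|^2\le C\int_{\{\zeta>0\}}|Z|^2+C\int_\Omega(1+|Z|^2)\zeta .
\]
Let $f(h)=|\{\zeta>0\}\cap Q_{T'}|$. By \eqref{sob} and H\"older's inequality,
\[
\norm\zeta_{L^q}^2\le Cf(h)^{1-2/p}+C\norm\zeta_{L^q}f(h)^{1-2/p-1/q}.
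\]
The condition $p>N+2$ means that $1-2/p>2/q$. Hence $\norm\zeta^2_{L^q}\le Cf(h)^{1-2/p}$, and $f(h')\le C(h'-h)^{-q}f(h)^{(1-2/p)q/2}$ with an exponent larger than $1$. Stampacchia's lemma bounds $F'(\phi)$ from above, and the lower bound is symmetric. Finally, $m(s)\le C(1-|s|)$, so $F'(s)\to\pm\infty$ as $s\to\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T^*$ be the supremum of the times $T'\le T$ for which a regular solution exists on $[0,T']$. By Propositions \ref{prop:local} and \ref{prop:unique}, $T^*\ge t_0$ and these solutions are restrictions of a single function $U$. By Proposition \ref{prop:holder}, $U$ extends to $\overline{Q_{T^*}}$ with a uniform H\"older bound.

We continue $\phi$ to $[T^*,T]$ as a function constant in time; it then lies in a fixed compact subset of $\mathcal C^0(\overline{Q_T})$. The term $\dv(e_1mE)+S$, extended by zero, is bounded in $\Y_T$. Lemma \ref{lem:lin} gives $\norm U_{\X_{T^*}}\le C$, and Lemma \ref{lem:sep} gives $|\phi|\le1-c$. So $U$ is regular on $[0,T^*]$, and $U(T^*)$ satisfies \ref{A7}. If $T^*<T$, Proposition \ref{prop:local} would extend $U$ beyond $T^*$. Hence $T^*=T$ and \eqref{mainest} holds. Uniqueness among weak solutions follows from Proposition \ref{prop:unique}.
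\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Theorem \ref{thm:main} now applies for every $p>N+2$. Thus $U$, $\bA=\bA(x,\phi)$ and $f=e_1m(\phi)E$ belong to $\mathcal C^{\alpha,\alpha/2}(\overline{Q_T})$ for all $\alpha<1$, and their spatial gradients belong to $L^p(Q_T)$ for all $p<\infty$. Consider the linear problem
\[
\partial_tW-\bA\Delta W-\sum_i\partial_i\bA\,\partial_iW=\dv f+S,\qquad\partial_\nn W=-\bA^{-1}f\cdot\nn,\qquad W(0)=U_0,
\]
where $\dv f$ is now the pointwise divergence.

By \cite[Theorem 2.1]{DHP}, a normally elliptic problem of this form which satisfies the Lopatinskii--Shapiro condition has a solution in $W^{1,p}(0,T;L^p(\Omega))\cap L^p(0,T;W^{2,p}(\Omega))$, provided that the right-hand side is in $L^p(Q_T)$, the initial datum is in $W^{2-2/p,p}(\Omega)$, and the boundary datum is compatible with it and lies in
\[
W^{\frac12-\frac1{2p},p}(0,T;L^p(\partial\Omega))\cap L^p(0,T;W^{1-\frac1p,p}(\partial\Omega)).
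\]
The conditions on the data follow from \ref{B2}, on taking $\alpha>1-1/p$. Normal ellipticity follows from \eqref{eig}. For the Neumann operator, the Lopatinskii--Shapiro condition amounts to the invertibility of $(\lambda\bA^{-1}+|\xi'|^2)^{1/2}$ for $\operatorname{Re}\lambda\ge0$ and $(\lambda,\xi')\ne0$. This also follows from \eqref{eig}. The solution $W$ and $U$ solve the same linear problem in divergence form, so $W=U$ by Lemma \ref{lem:lin}.
\end{proof}

\subsection{Weak chemotaxis}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Hypothesis \ref{B1} was used only to bound $\max|\sigma|$ and the H\"older norm of $U$, so it suffices to prove these two bounds. Let now $M=\max_{\overline{Q_{T'}}}|\sigma|$, which is finite but not yet controlled. Then \eqref{local} and \eqref{cacc} hold with $\Gamma=C(1+M)$. For $\chi^2\le c_0/2$, the constant in \eqref{cacc} depends only on $\Omega,\theta,n,m,b$ and $c_0$.

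We claim that there are $\chi_0,r_0,\vartheta_0>0$, depending only on these quantities, such that $\cE(\vartheta_0r)\le\frac12\cE(r)$ whenever $\chi\le\chi_0$ and $r\le r_0$. Fix $\vartheta_0\in(0,\frac14)$ and suppose that this fails along solutions with arbitrary data, $\chi_j\to0$ and radii $2r_j\to0$. Take $a_j=\cE_j(2r_j)$ in \eqref{blowup}, so that $\Gamma_jr_j/a_j\to0$.

The second row of $\bA$ is $(-n\chi_j,n)$, so the second component of the limit $W$ solves a heat equation with constant coefficients. If $a_j\to\infty$ along a subsequence, the first component vanishes, because $|\phi_j|\le1$. Otherwise \eqref{limit} holds with $\bA_\infty$ diagonal, and the first component solves a scalar uniformly parabolic equation with bounded measurable coefficients. In both cases, the De Giorgi--Nash theorem \cite[Chapter III]{LSU} bounds the excess of $W$ on $\cQ_{2\vartheta_0}$ by $C_*\vartheta_0^{\alpha_*}$, where $C_*,\alpha_*>0$ depend only on $N$ and the ellipticity constants. For small $\vartheta_0$ this is a contradiction, as in Lemma \ref{lem:decay}.

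Iterating the claim, and using Proposition \ref{prop:local} on $[0,t_0]$, we obtain $\norm U_{\mathcal C^{\alpha_0,\alpha_0/2}(\overline{Q_{T'}})}\le C(1+M)$ for some $\alpha_0>0$. Testing \eqref{sys} with $\bS U$ and using Gronwall's lemma gives $\norm U_{L^\infty(0,T';H)}\le C$. By interpolation, $M\le\eps C(1+M)+C_\eps$ for every $\eps>0$. Hence $M\le C$, and both bounds follow.
\end{proof}

\begin{remark}\label{rmk:limits}
Our results leave open the case in which $\chi>\chi_0$ and $(n-\theta)b(x)>n\chi^2$ at some point. They also do not cover the non-viscous system with constant mobility. There $k_+k_-=-n/m$ is constant, so $|k_+|$ and $|k_-|$ cannot both increase away from $s_*$, and Lemma \ref{lem:k}(ii) fails. The degeneracy of the mobility thus helps regularity in this argument.
\end{remark}

\section{Optimal control problem}\label{sec:control}

In this section we assume \ref{A1}--\ref{A5}, \ref{A7}, and either \ref{B1} or $\chi\le\chi_0$. With the cost functional of \cite{F1}, we consider the following problem.

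\medskip
\noindent(CP) \emph{Minimise}
\begin{align*}
\mathcal J&=\frac{\alpha_\Omega}2\norm{\phi(T)-\phi_\Omega}_H^2+\frac{\beta_\Omega}2\norm{\sigma(T)-\sigma_\Omega}_H^2\\
&\quad+\frac12\int_{Q_T}\big(\alpha_Q|\phi-\phi_Q|^2+\beta_Q|\sigma-\sigma_Q|^2+\alpha_uu^2+\beta_vv^2\big)
\end{align*}
\emph{over the controls with $u_{\min}\le u\le u_{\max}$ and $v_{\min}\le v\le v_{\max}$ a.e.\ in $Q_T$, where $(\phi,\sigma)$ solves \eqref{eq:phi}--\eqref{ic}.}
\medskip

\noindent We assume throughout:
\begin{enumerate}[label=\textbf{C\arabic*.},ref=\textbf{C\arabic*}]
\item The six weights are non-negative, $\phi_\Omega,\sigma_\Omega\in H$ and $\phi_Q,\sigma_Q\in L^2(Q_T)$.
\item The four bounds belong to $L^\infty(Q_T)$, with $0\le u_{\min}\le u_{\max}$ and $v_{\min}\le v_{\max}$.
\end{enumerate}

\begin{theorem}
Problem \emph{(CP)} has a solution.
\end{theorem}

\begin{proof}
A minimising sequence has a subsequence converging weakly-$*$ in $L^\infty(Q_T)$ to an admissible pair. By \eqref{mainest} and \eqref{emb}, we may assume that the states converge weakly in $\X_T$ and uniformly in $\overline{Q_T}$, and they stay uniformly separated. We can therefore pass to the limit in \eqref{sys}. The limit pair is optimal by weak lower semicontinuity of $\mathcal J$.
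\end{proof}

\subsection{Linearised system and differentiability}

Fix an admissible pair $(\bar u,\bar v)$ with state $(\bar\phi,\bar\mu,\bar\sigma)$. Let $\X_T^0=\{W\in\X_T:W(0)=0\}$. The linearisation of \eqref{sys} is
\[
\cL W=\partial_tW-\dv\big(\bA(x,\bar\phi)\nabla W+e_1\mathcal G[W]\big)-\big(\mathcal R[W]-\hh'(\bar\phi)\bar uW_1,\,-\mathcal R[W]\big),
\]
where
\begin{align*}
\mathcal G[W]&=m'(\bar\phi)W_1\nabla(b\bar\phi-J\ast\bar\phi-\chi\bar\sigma)+m(\bar\phi)(W_1\nabla b-\nabla J\ast W_1),\\
\mathcal R[W]&=P'(\bar\phi)(\bar\sigma+\chi(1-\bar\phi)-\bar\mu)W_1+P(\bar\phi)\big((1+\chi)W_2-(\chi+F''(\bar\phi)+b)W_1+J\ast W_1\big).
\end{align*}

\begin{theorem}\label{thm:diff}
The operator $\cL:\X_T^0\to\Y_T$ is an isomorphism. The control-to-state operator extends to a $\mathcal C^1$ map from a neighbourhood of $(\bar u,\bar v)$ in $L^\infty(Q_T)^2$ into $\X_T$. Its derivative at $(\bar u,\bar v)$ is $(\tilde u,\tilde v)\mapsto\cL^{-1}(-\hh(\bar\phi)\tilde u,\tilde v)$.
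\end{theorem}

\begin{proof}
The principal part of $\cL$ is an isomorphism by Lemma \ref{lem:lin}. The other terms are bounded from $\mathcal C^0(\overline{Q_T})$ to $\Y_T$, hence compact on $\X_T^0$ by \eqref{emb}. So $\cL$ is Fredholm of index zero. These terms also obey the pointwise bounds used in the proof of Proposition \ref{prop:unique}, and the same energy estimate shows that $\cL$ is injective.

By \eqref{emb}, the difference of the two sides of \eqref{sys} is a $\mathcal C^1$ map of $(U,u,v)$ into $\Y_T$ on the open set where $\max|\phi|<1$. The remaining assertions follow from the implicit function theorem and Proposition \ref{prop:unique}.
\end{proof}

\subsection{Adjoint system and first-order necessary conditions}

By Theorem \ref{thm:diff}, there is a unique $\pi=(\pi_1,\pi_2)\in\Y_T^*=L^{p'}(0,T;W^{1,p'}(\Omega))$ which solves the adjoint system by transposition. This means that, for all $W\in\X_T^0$,
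\begin{equation}\label{adjoint}
\begin{split}
\langle\cL W,\pi\rangle&=\int_\Omega\big(\alpha_\Omega(\bar\phi(T)-\phi_\Omega)W_1(T)+\beta_\Omega(\bar\sigma(T)-\sigma_\Omega)W_2(T)\big)\\
&\quad+\int_{Q_T}\big(\alpha_Q(\bar\phi-\phi_Q)W_1+\beta_Q(\bar\sigma-\sigma_Q)W_2\big).
\end{split}
\end{equation}

\begin{theorem}
If $(\bar u,\bar v)$ is optimal for \emph{(CP)}, then every admissible pair $(u,v)$ satisfies
\begin{equation}\label{vi}
\int_{Q_T}(\alpha_u\bar u-\hh(\bar\phi)\pi_1)(u-\bar u)+\int_{Q_T}(\beta_v\bar v+\pi_2)(v-\bar v)\ge0 .
\end{equation}
If moreover $\alpha_u,\beta_v>0$, then a.e.\ in $Q_T$
\[
\bar u=\min\big\{u_{\max},\max\{u_{\min},\alpha_u^{-1}\hh(\bar\phi)\pi_1\}\big\},\qquad\bar v=\min\big\{v_{\max},\max\{v_{\min},-\beta_v^{-1}\pi_2\}\big\}.
\]
\end{theorem}

\begin{proof}
The admissible set is convex, so the derivative of the reduced cost at $(\bar u,\bar v)$ in the direction $(u-\bar u,v-\bar v)$ is non-negative. Let $W=\cL^{-1}(-\hh(\bar\phi)(u-\bar u),v-\bar v)$. By Theorem \ref{thm:diff} and \eqref{adjoint}, this derivative equals
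\[
\langle\cL W,\pi\rangle+\int_{Q_T}\big(\alpha_u\bar u(u-\bar u)+\beta_v\bar v(v-\bar v)\big),
\]
which is the left-hand side of \eqref{vi}. Varying one control at a time on an arbitrary measurable subset of $Q_T$ gives the pointwise formulae.
\end{proof}

\end{document}
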